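\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\nc}{\newcommand}
\nc{\CA}{{\mathcal A}}\nc{\CB}{{\mathcal B}}\nc{\D}{{\mathcal D}}
\nc{\CE}{{\mathcal E}}\nc{\CG}{{\mathcal G}}\nc{\CH}{{\mathcal H}}
\nc{\CO}{{\mathcal O}}\nc{\CT}{{\mathcal T}}\nc{\CV}{{\mathcal V}}
\nc{\BG}{{\mathbf G}}\nc{\BH}{{\mathbf H}}
\nc{\fp}{{\mathfrak p}}\nc{\fq}{{\mathfrak q}}
\nc{\kk}{{\mathsf k}}\nc{\perf}{{\mathsf{perf}}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\RCHom}{\mathsf{R}\mathcal{H}\mathit{om}}
\DeclareMathOperator{\RG}{\mathsf{R}\Gamma}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}
\DeclareMathOperator{\colim}{\mathsf{colim}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
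\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Base change for semiorthogonal decompositions on algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\to S$ and $T\to S$ be morphisms of noetherian algebraic stacks, one of them of finite type, and let $S$ have affine stabilizers. We prove that every $S$-linear semiorthogonal decomposition, finite or infinite, of the bounded coherent derived category $\D^b(X)$ induces a $T$-linear semiorthogonal decomposition of $\D^b(X\times_ST)$, where the fiber product is derived. No condition is imposed on admissibility of the components, on the amplitude of the projection functors, or on Tor-independence. The result covers decompositions which cannot be recovered from perfect complexes. In characteristic zero it fails over every base of finite type with a nonaffine stabilizer. As an application we represent the projection functors by kernels.
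\end{abstract}

\maketitle

\section{Introduction}

A semiorthogonal decomposition which is linear over a base $S$ can be regarded as a family of decompositions parametrized by $S$. To use this point of view one must be able to pull the family back along a morphism $\phi:T\to S$. For categories of perfect complexes this is now understood in great generality, see \cite{Pe,AE,BOR}. The bounded derived category $\D^b(X)$ of coherent sheaves on a singular $X$ is harder to handle. Pullbacks do not keep complexes bounded, and the category attached to $X_T=X\times_ST$ is usually not generated by objects coming from $X$ and $T$.

The basic result here is due to Kuznetsov \cite[Theorem~5.6]{Ku}. It concerns quasiprojective varieties and has three hypotheses. The decomposition must be strong, that is, each component must be admissible in the subcategory it generates with the later ones. The projection functors must have finite cohomological amplitude. Finally, $\phi$ must be faithful for $f:X\to S$, that is, Tor-independent of it. In \cite[Theorem~3.17]{BLM} the result is extended to quasicompact schemes with affine diagonal, still for strong decompositions of finite amplitude. For proper schemes, decompositions of $\D^b(X)$ which need not be strong are related to perfect complexes in \cite[Theorem~A.1]{KKS} and \cite{Bo}. When $\phi$ is proper and representable and $S$ is a perfect stack of characteristic zero, a base change theorem can be read off from the description of $\D^b(X_T)$ as a functor category by Ben-Zvi, Nadler and Preygel \cite{BNP}. The opposite problem, that of descent, is studied for stacks in \cite{BS,AE,BPT}.

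The goal of this paper is to remove all three hypotheses and to do so for algebraic stacks. Our main result, Theorem~\ref{main}, says the following. {\em Let $X$, $S$ and $T$ be noetherian algebraic stacks, let $S$ have affine stabilizers, and let $f$ or $\phi$ be of finite type. Then every $S$-linear semiorthogonal decomposition of $\D^b(X)$ induces a $T$-linear semiorthogonal decomposition of $\D^b(X_T)$, where $X_T$ is the derived fiber product.} The characteristic is arbitrary, nothing has to be separated, the stabilizers of $X$ and $T$ are unrestricted, and there may be infinitely many components. If $S$ is quasiexcellent of finite dimension, for example a variety, then the finite type condition can be replaced by the requirement that $X_T$ be noetherian.

The proofs in \cite{Ku,BLM} restrict the decomposition to perfect complexes, extend it to all quasicoherent complexes, and then return to bounded ones. Our theorem cannot be reached by showing that this procedure always applies. On a stack, a nonzero projection functor can kill all perfect complexes and have infinite amplitude, and the decomposition may have no extension to $\D_{qc}(X)$ compatible with direct sums. This happens for Orlov's decompositions attached to graded singularities \cite{Or}; see Example~\ref{exorlov}.

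We use ind-completions instead. They give a semiorthogonal family in $\D^b(X_T)$, and the problem is to show that it generates. For a smooth base change this follows from a stratification of $S$. For a closed embedding it follows from a functor description in the spirit of \cite{BNP}. Together these give all base changes of finite type; a similar division into cases was used for t-structures by Polishchuk \cite{Po}. For the general case we prove that projection functors preserve finiteness of Tor-dimension over the base, however large their amplitude is. We then use noetherian induction on $T$ and the flattening theorem of Raynaud and Gruson, or Gabber's uniformization theorem.

The condition on $S$ and the use of the derived fiber product cannot be dropped. In characteristic zero, one nonaffine stabilizer on a base of finite type makes the theorem false, even for smooth $\phi$ (Proposition~\ref{sharp}). For the ordinary fiber product it fails already for the blowup of the plane (Example~\ref{exblowup}). We do not treat nonnoetherian $T$, which \cite{BLM} allows under its hypotheses. We also leave open the case where $X_T$ happens to be noetherian although neither morphism is of finite type and $S$ is not quasiexcellent of finite dimension.

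As an application we show that if $f$ is representable, separated and of finite type, then all projection functors are kernel functors, and so have finite amplitude. For varieties, finite amplitude is thus a consequence of the base change theorem.

Section~2 fixes the terminology. Section~3 extends subcategories to bounded below complexes and explains how to localize and glue them. Section~4 proves the theorem over an affine base, and Section~5 proves it in general. In Section~6 we compare our construction with that of \cite{Ku} and give the counterexamples. Section~7 contains the application.

\section{Preliminaries}

\subsection{Notation}

All stacks are algebraic and noetherian, in particular quasicompact and quasiseparated. Those which serve as bases, such as $S$ and $T$, are ordinary stacks. The total space $X$ is allowed to be derived. In that case noetherian means that its classical truncation is noetherian and that the cohomology sheaves of $\CO_X$ are coherent. Properties such as finite type and properness refer to classical truncations. Representable means representable by algebraic spaces.

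Functors and fiber products are derived unless stated otherwise. For $f:X\to S$ and $\phi:T\to S$ we put $X_T=X\times_ST$, and we keep the letters $f$ and $\phi$ for all base changes of these morphisms. We only consider $T$ for which $X_T$ is noetherian. A {\sf chart} of $S$ is a smooth morphism $u:U\to S$ from an affine scheme. The pullback of $F$ to $X_U$ is also written $F|_U$.

We write $\D_{qc}(X)$ for the stable $\infty$-category of quasicoherent complexes, $\D^+_{qc}(X)$ for its bounded below part, and $\D^b(X)$ for the subcategory of bounded complexes with coherent cohomology. For a scheme, the latter is the usual bounded derived category. A filtered colimit of complexes with a common lower bound on cohomological degrees is called {\sf uniform}. We use the following standard facts; see \cite[15.4]{LMB} and \cite[Appendix~A]{HLP}.

\begin{itemize}
\item The categories $\D_{qc}$ and $\D^b$ satisfy smooth descent. Their hearts depend only on the classical truncation. A quasicoherent sheaf is the union of its coherent subsheaves, and $H\cong\colim\tau^{\le n}H$ for every complex $H$. Pullbacks preserve bounded above complexes with coherent cohomology.
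\item On $\D^+_{qc}$, pushforwards and the functors $\RCHom(E,-)$ with $E\in\D^b(X)$ commute with uniform colimits and with flat base change. In particular, $\Hom(E,-)$ commutes with uniform colimits.
\item A representable pushforward has finite cohomological amplitude, and satisfies base change and the projection formula. If it is proper, it preserves $\D^b$.
\end{itemize}

An object $G\in\D^b(X)$ has {\sf finite Tor-dimension over $S$} if, for a surjective chart $U=\Spec R\to S$, the functor $G|_U\otimes_R-$ has finite cohomological amplitude.

\subsection{Semiorthogonal decompositions}\label{sssod}

Let $\CT$ be an idempotent complete stable $\infty$-category and $I$ a totally ordered set. A family $(\CA_i)_{i\in I}$ of thick subcategories is {\sf semiorthogonal} if $\RHom(\CA_j,\CA_i)=0$ for $j>i$. An object $F$ is {\sf decomposable} if there are a finite set $J=\{i_1<\dots<i_m\}$ and a filtration
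\[
0=F_m\to F_{m-1}\to\dots\to F_0=F
\]
such that the cone of $F_k\to F_{k-1}$ lies in $\CA_{i_k}$. If every object is decomposable, the family is a {\sf semiorthogonal decomposition} and we write $\CT=\langle\CA_i\rangle_{i\in I}$.

By semiorthogonality, forgetting the filtration is an equivalence from the $\infty$-category of filtrations of type $J$ onto the triangulated subcategory generated by the $\CA_i$ with $i\in J$; compare \cite[Lemma~2.3]{Ku} and \cite{AE}. The category of filtrations is idempotent complete, so decomposable objects form a thick subcategory. The factors of the filtration define exact {\sf projection functors} $\alpha_i$. If $\CT$ is linear over a commutative ring $R$, then every thick subcategory is stable under $\D^\perf(R)$. So the above equivalence, the filtration and the functors $\alpha_i$ are all $R$-linear.

\begin{lemma}\label{max}
Let $\CT=\langle\CA_i\rangle_{i\in I}$. An object $F$ lies in $\CA_i$ if and only if $\RHom(F,\CA_j)=0$ for $j<i$ and $\RHom(\CA_j,F)=0$ for $j>i$. In particular, if $(\CA_i')$ is a semiorthogonal family and $\CA_i\subset\CA_i'$ for all $i$, then $\CA_i=\CA'_i$.
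\end{lemma}
\begin{proof}
A nonzero $F$ has a nonzero map to its first nonzero factor and receives a nonzero map from its last one. The stated conditions force both factors to have index $i$.
\end{proof}

\subsection{$S$-linearity}

A stack may have few perfect complexes, so we take the criterion of \cite[Lemma~2.7]{Ku} as the definition.

\begin{definition}
Let $f:X\to S$ be a morphism. A family $(\CA_i)$ in $\D^b(X)$ is {\sf semiorthogonal over $S$} if $f_*\RCHom(B,A)=0$ whenever $B\in\CA_j$, $A\in\CA_i$ and $j>i$. A semiorthogonal decomposition with this property is {\sf $S$-linear}.
\end{definition}

By flat base change, the condition says that $\RHom(B|_U,A|_U)=0$ for all charts $U$ of $S$, or equivalently for one surjective chart. For a perfect complex $P$ on $S$ we have
\[
\RHom(P,f_*\RCHom(B,A))\cong\RHom(B\otimes f^*P,A)\cong\RHom(B,A\otimes f^*P^\vee).
\]
Hence, by Lemma~\ref{max}, the components of an $S$-linear decomposition are stable under tensoring with $f^*\D^\perf(S)$. The converse holds if every nonzero object of $\D^+_{qc}(S)$ receives a nonzero map from a perfect complex. This is so for schemes, algebraic spaces and stacks with the resolution property, and there our definition is the usual one.

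\subsection{Permissible base changes}

\begin{definition}\label{perm}
A morphism $\phi:T\to S$ is {\sf permissible} for $f:X\to S$ if at least one of the following holds:
\begin{itemize}
\item[(a)] $\phi$ is of finite type;
\item[(b)] $f$ is of finite type;
\item[(c)] $X_T$ is noetherian, and the charts of $S$ are quasiexcellent of finite Krull dimension.
\end{itemize}
\end{definition}

In the first two cases $X_T$ is automatically noetherian. If $U$ and $V$ are charts of $S$ and $T$, then any morphism $V\to U$ lying over a permissible $\phi$ is permissible for $X_U\to U$.

\section{Extensions of a subcategory}

\subsection{Bounded below complexes}

The category $\Ind\D^b(X)$ has a t-structure, compatible with filtered colimits, whose two halves are the ind-completions of those of $\D^b(X)$. The following fact about ind-coherent sheaves is well known.

\begin{lemma}
The colimit functor $\Ind\D^b(X)\to\D_{qc}(X)$ is t-exact and is an equivalence on bounded below objects.
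\end{lemma}
\begin{proof}
It is t-exact because filtered colimits are exact. It is fully faithful on bounded below objects because $\Hom(E,-)$ commutes with uniform colimits for $E\in\D^b(X)$. The image of the bounded below part is therefore triangulated and closed under uniform colimits. It contains the coherent sheaves, hence all quasicoherent sheaves, hence all bounded complexes, hence all of $\D^+_{qc}(X)$.
\end{proof}

We thus regard $\D^+_{qc}(X)$ as a full subcategory of $\Ind\D^b(X)$. The embedding preserves uniform colimits, but not all colimits. For a thick subcategory $\CA\subset\D^b(X)$ put
\[
\CA^+=\Ind\CA\cap\D^+_{qc}(X).
\]

\begin{lemma}\label{plus}
\begin{enumerate}
\item The category $\CA^+$ is thick and closed under uniform colimits, and $\CA^+\cap\D^b(X)=\CA$.
\item If $\RHom(\CB,\CA)=0$, then $\RHom(\CB^+,\CA^+)=0$.
\item Let $\Phi:\D^+_{qc}(X)\to\D^+_{qc}(X')$ be a pushforward or a flat pullback, and let $\CB\subset\D^b(X')$ be thick. If $\Phi(\CA)\subset\CB^+$, then $\Phi(\CA^+)\subset\CB^+$.
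\item The category $\CA^+$ is the common kernel of a set of additive functors from $\D^+_{qc}(X)$ to abelian groups which commute with uniform colimits.
\end{enumerate}
\end{lemma}
\begin{proof}
The category $\Ind\CA$ is closed under colimits, and objects of $\D^b(X)$ are compact in $\Ind\D^b(X)$. This gives (1) and (2). For (3), extend $\Phi|_{\D^b(X)}$ to a colimit preserving functor $\Ind\D^b(X)\to\Ind\D^b(X')$. The extension takes $\Ind\CA$ to $\Ind\CB$. It agrees with $\Phi$ on $\D^+_{qc}(X)$, since $\Phi$ is left t-exact and commutes with uniform colimits. For (4), note that $\Ind\CA$ is the kernel of the quotient functor $q:\Ind\D^b(X)\to\Ind(\D^b(X)/\CA)$, and take the functors $\Hom(qE,q(-))$ with $E\in\D^b(X)$.
\end{proof}

\subsection{Restriction to a chart}

The stabilizers of $S$ enter only through the next lemma. We use the theorem of Hall and Rydh \cite[Proposition~2.6]{HR} that a quasicompact quasiseparated stack with affine stabilizers has a finite stratification by quotients of quasiaffine schemes by general linear groups. Such quotients have affine diagonal.

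\begin{lemma}\label{gen}
Let $S$ have affine stabilizers and let $u:U\to S$ be a chart. Then the thick subcategory $\CG$ generated by $u^*\D^b(X)$ is all of $\D^b(X_U)$.
\end{lemma}
\begin{proof}
Let $Z\subset X$ be a reduced closed substack. A coherent sheaf on $X_U$ supported over $Z$ has a finite filtration whose factors are pushed forward from $Z_U$, and this pushforward commutes with $u^*$. So we may assume that $X$ is an ordinary reduced stack. By noetherian induction we may also assume that $\CG$ contains every coherent sheaf supported over a proper closed subset of $X$.

Choose a nonempty open substack $j:X^\circ\to X$ which maps into a single stratum $S^\circ$ of $S$. The schemes $U^\circ=U\times_SS^\circ$ and $W=U^\circ\times_{S^\circ}U^\circ$ are quasiaffine. The diagonal $\delta:U^\circ\to W$ is a section of a smooth separated morphism, so $\delta_*\CO$ is perfect. As $W$ is quasiaffine, $\delta_*\CO$ lies in the thick subcategory generated by $\CO_W$.

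Let $F$ be a coherent sheaf on $X_U$, and let $p_1,p_2:X^\circ\times_{S^\circ}W\to X^\circ_U$ be the projections. The exact functor
\[
\D_{qc}(W)\to\D_{qc}(X_U),\qquad K\mapsto j_*p_{2*}(p_1^*j^*F\otimes f^*K)
\]
takes $\delta_*\CO$ to $j_*j^*F$ and $\CO_W$ to $u^*(j_*u_*j^*F)$. By Lemma~\ref{plus}(3) we have $u^*\D^+_{qc}(X)\subset\CG^+$. Hence $j_*j^*F\in\CG^+$. The cone of $F\to j_*j^*F$ is bounded, and its cohomology sheaves are unions of coherent sheaves supported over $X\setminus X^\circ$. So the cone also lies in $\CG^+$, and $F\in\CG^+\cap\D^b(X_U)=\CG$.
\end{proof}

Write $\CA|_U$ for the thick subcategory of $\D^b(X_U)$ generated by $u^*\CA$.

\begin{proposition}\label{chart}
Let $S$ have affine stabilizers and let $\D^b(X)=\langle\CA_i\rangle_{i\in I}$ be $S$-linear. Then $\D^b(X_U)=\langle\CA_i|_U\rangle_{i\in I}$ for every chart $U$. If the chart is surjective, then $F\in\D^b(X)$ lies in $\CA_i$ if and only if $F|_U\in\CA_i|_U$.
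\end{proposition}
\begin{proof}
The family is semiorthogonal by $S$-linearity. Its decomposable objects form a thick subcategory containing $u^*\D^b(X)$, so Lemma~\ref{gen} applies. The factors of $F|_U$ are the objects $\alpha_j(F)|_U$, which gives the last claim.
\end{proof}

\subsection{Gluing}

Consider a morphism $X\to T$. Let $\CV$ be a class of charts of $T$ which contains a surjective chart and which contains every chart of each of its members. Suppose that for each $V\in\CV$ we are given a semiorthogonal family $(\CB_i(V))$ in $\D^b(X_V)$. We call these families {\sf local} if, for every smooth morphism $g:V'\to V$ over $T$ between members of $\CV$,
\[
F\in\CB_i(V)\ \Longrightarrow\ g^*F\in\CB_i(V'),
\]
and the converse holds when $g$ is surjective. In this case put
\begin{equation}\label{glued}
\CB_i(T)=\{F\in\D^b(X)\mid F|_V\in\CB_i(V)\text{ for all }V\in\CV\}.
\end{equation}
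The next lemma is a form of the descent argument of \cite{AE}.

\begin{lemma}\label{glue}
The family $(\CB_i(T))$ is semiorthogonal over $T$. Let $V\in\CV$ be surjective. Then $F\in\CB_i(T)$ if and only if $F|_V\in\CB_i(V)$, and $F$ is decomposable if and only if $F|_V$ is.
\end{lemma}
\begin{proof}
The first claim is checked on $V$. For the second, given $V'\in\CV$, choose a surjective chart $V''$ of $V\times_TV'$ and apply locality to $V''\to V$ and to the surjection $V''\to V'$.

Now suppose that $F|_V$ has a filtration of type $J$. Let $V_\bullet$ be the \v Cech nerve of $V\to T$, regarded as a semisimplicial algebraic space. Formula~\eqref{glued}, applied to all charts of $V_n$, defines semiorthogonal families $\CB_i(V_n)$. They are preserved by pullback along the face maps. Let $\CE_n$ be the triangulated subcategory generated by the $\CB_i(V_n)$ with $i\in J$. Then $F$ lies in $\lim\CE_n\subset\lim\D^b(X_{V_n})=\D^b(X)$. By \S\ref{sssod}, each $\CE_n$ is equivalent to the category of filtrations of type $J$, compatibly with the face maps. Passing to the limit gives a filtration of $F$ whose factors restrict to objects of the $\CB_i(V)$. By the second claim they lie in the $\CB_i(T)$.
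\end{proof}

\section{Change of an affine base}

In this section $S=\Spec R$, and $\D^b(X)=\langle\CA_i\rangle_{i\in I}$ is a semiorthogonal decomposition. It is automatically $S$-linear.

\subsection{The components}

For $T=\Spec R'$ put
\begin{equation}\label{defaff}
\CA_{iT}=\{F\in\D^b(X_T)\mid\phi_*F\in\CA_i^+\}.
\end{equation}
The same formula defines the base change of any thick subcategory.

\begin{lemma}\label{aff}
Let $g:T'\to T$ be a morphism of affine $S$-schemes.
\begin{enumerate}
\item The family $(\CA_{iT})$ is semiorthogonal.
\item If $g$ is smooth, then $F\in\CA_{iT}$ implies $g^*F\in\CA_{iT'}$. The converse holds if $g$ is also surjective.
\item We have $(\CA_{iT})_{T'}\subset\CA_{iT'}$.
\item If $\phi$ has finite Tor-dimension, then $\phi^*\CA_i\subset\CA_{iT}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $B\in\CA_{jT}$ and $A\in\CA_{iT}$ with $j>i$. Since $\phi$ is affine, $B$ is the colimit in $\D_{qc}(X_T)$ of its bar resolution, whose terms are $(\phi^*\phi_*)^{n+1}B$. By Lemma~\ref{plus}(2),
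\[
\RHom((\phi^*\phi_*)^{n+1}B,A)\cong\RHom_R\big((R')^{\otimes_Rn},\RHom(\phi_*B,\phi_*A)\big)=0.
\]
Hence $\RHom(B,A)=0$.

(2) Let $T'=\Spec R''$, and let $h$ be one of the functors of Lemma~\ref{plus}(4) for $\CA_i$. By Lazard's theorem $R''$ is a filtered colimit of finite free $R'$-modules, so
\[
h(\phi_*g_*g^*F)=h(\phi_*(F\otimes_{R'}R''))\cong h(\phi_*F)\otimes_{R'}R''.
\]
Both claims follow.

(3) By Lemma~\ref{plus}(3) we have $\phi_*(\CA_{iT}^+)\subset\CA_i^+$.

(4) If $A\in\CA_i$ and $M$ is a flat $R$-module, then $A\otimes_RM\in\CA_i^+$ by Lazard's theorem. Now $\phi_*\phi^*A=A\otimes_RR'$, and $R'$ has a finite flat resolution.
\end{proof}

For an arbitrary stack $T$ over $S$, the families $(\CA_{iV})$ attached to its charts are local by (1) and (2). We define $\CA_{iT}$ by~\eqref{glued}. For affine $T$ this agrees with~\eqref{defaff}. In the rest of this section decomposability refers to these families.

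\begin{lemma}\label{push}
If $W$ is an algebraic space over $S$, then the pushforward to $X$ takes $\CA_{iW}$ to $\CA_i^+$. If $g:W\to T$ is a proper morphism to an affine $S$-scheme, then $g_*\CA_{iW}\subset\CA_{iT}$, so $g_*$ preserves decomposability.
\end{lemma}
\begin{proof}
Let $F\in\CA_{iW}$. Consider those quasicompact separated \'etale $W'\to W$ for which the pushforward of $F|_{W'}$ to $X$ lies in $\CA_i^+$. They include the affine ones. By the Mayer--Vietoris triangle, they include the base of an elementary distinguished square once they include its other three vertices. So they include $W$, by the induction principle \cite[Tag~08GP]{St}. The second claim follows from the first, because $g_*$ preserves $\D^b$.
\end{proof}

\subsection{Base change of finite type}

\begin{proposition}\label{ft}
If $T=\Spec R'$ is of finite type over $S$, then $\D^b(X_T)=\langle\CA_{iT}\rangle_{i\in I}$.
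\end{proposition}
\begin{proof}
If $\phi$ is smooth, then $\CA_i|_T\subset\CA_{iT}$ by Lemma~\ref{aff}(4), and we apply Proposition~\ref{chart}.

Next let $\phi$ be a closed embedding. The category $\D_{qc}(X_T)$ is the category of $R'$-modules in $\D_{qc}(X)$. Equivalently, it is the category of exact $R$-linear functors $\D^\perf(R')\to\D_{qc}(X)$, with $\phi_*$ given by evaluation at $R'$. An object lies in $\D^b(X_T)$ if and only if its pushforward lies in $\D^b(X)$. Therefore
\[
\D^b(X_T)\simeq\mathsf{Fun}^{\mathrm{ex}}_R(\D^\perf(R'),\D^b(X)).
\]
If $\phi_*F$ has a filtration of type $J$, then so has every value of the functor attached to $F$, since $R'$ generates $\D^\perf(R')$. Composing this functor with the $R$-linear filtration of \S\ref{sssod} gives a filtration of $F$ in $\D^b(X_T)$. Its factors have pushforwards $\alpha_i(\phi_*F)\in\CA_i$. So $F$ is decomposable.

In general, embed $T$ as a closed subscheme of $U=\mathbb A^n_S$. By the two cases above the categories $(\CA_{iU})_T$ form a semiorthogonal decomposition. They are contained in the $\CA_{iT}$ by Lemma~\ref{aff}(3).
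\end{proof}

\subsection{Complexes of finite Tor-dimension}

The next lemma takes the place of a bound on the amplitude. For related results over a smooth base in characteristic zero see \cite[\S1.2]{BNP}.

\begin{lemma}\label{watts}
Let $\Phi:\D^b(R)\to\D^b(X)$ be an exact $R$-linear functor of $\infty$-categories. Then the canonical map $\Phi(R)\otimes_RM\to\Phi(M)$ is an isomorphism for every $M\in\D^b(R)$. If $f$ is of finite type, then $\Phi(R)$ has finite Tor-dimension over $R$.
\end{lemma}
\begin{proof}
The map is adjoint to $M=\RHom_R(R,M)\to\RHom(\Phi(R),\Phi(M))$. Its cone is an exact $R$-linear functor which vanishes on perfect complexes and whose values are bounded above with coherent cohomology. Let $C(M)$ be the stalk of this cone at a point of a smooth affine cover of $X$, and let $\fp\subset R$ be the image of the point. It suffices to show that $C(M)=0$ for all finitely generated modules $M$.

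Choose $b$ such that $C(R/\fp)$ lies in degrees $\le b$. If a prime $\fq$ strictly contains $\fp$, then $C(R/\fq)=0$, because an element of $\fq\setminus\fp$ acts on it both as zero and invertibly. Using prime filtrations, we see that $C(N)$ lies in degrees $\le b$ for every finitely generated $R/\fp$-module $N$.

Let $K$ be the Koszul complex on generators of $\fp$. The cohomology of $M\otimes K$ lies in degrees $\le0$ and is killed by $\fp$. So $C(M)\otimes K\cong C(M\otimes K)$ lies in degrees $\le b$. By Nakayama's lemma, applied to the top cohomology, $C(M)$ itself lies in degrees $\le b$. This bound does not depend on $M$. But $C(M)\cong C(\Omega^nM)[n]$ for an $n$-th syzygy module $\Omega^nM$, since $C$ kills free modules. Hence $C(M)$ lies in degrees $\le b-n$ for all $n$, and so it is zero.

Now let $f$ be of finite type. Choose a smooth cover $\Spec B\to X$ and a map $P=R[x_1,\dots,x_n]\to B$ which is surjective on $H^0$. Regard the restriction of $\Phi(R)$ as an object $E\in\D^b(P)$. Let $\fq$ be a prime of $P$ lying over $\fp\subset R$. By the first part $E\otimes_RR/\fp$ is bounded. So $E\otimes_R\kappa(\fp)$ is a bounded coherent complex over the regular ring $\kappa(\fp)[x_1,\dots,x_n]$, and therefore $E\otimes_P\kappa(\fq)$ is bounded. Thus $E$ is perfect at every prime. It is then perfect over $P$, because the perfect locus of a bounded coherent complex is open. In particular it has finite Tor-dimension over $R$.
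\end{proof}

\begin{proposition}\label{tor}
Let $f$ be of finite type and let $G\in\D^b(X)$ have finite Tor-dimension over $R$. Then each $\alpha_i(G)$ has finite Tor-dimension over $R$, and $\alpha_i(G)\otimes_RM\in\CA_i$ for all $M\in\D^b(R)$. For every $T=\Spec R'$ we have $\phi^*\alpha_i(G)\in\CA_{iT}$. In particular, $\phi^*G$ is decomposable.
\end{proposition}
\begin{proof}
The first two claims are Lemma~\ref{watts} for the functor $M\mapsto\alpha_i(G\otimes_RM)$. They show that $\phi^*\alpha_i(G)$ is bounded. They also show that its pushforward $\alpha_i(G)\otimes_RR'$ is a uniform colimit of the objects $\alpha_i(G)\otimes_RM\in\CA_i$, where $M$ runs over the finitely generated $R$-submodules of $R'$. So the pushforward lies in $\CA_i^+$.
\end{proof}

\subsection{Base change not of finite type}

Let $S_0=\Spec R_0$ be an integral scheme of finite type over $S$, with function field $K_0$, and let $G$ be a coherent sheaf on $X_{S_0}$. For a scheme $V$ over $S_0$ we write $G_V$ for the {\em underived} pullback of $G$ to $X_V$. We need two published results.

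\begin{itemize}
\item {\em Flattening} \cite[Premi\`ere partie, Th\'eor\`eme~5.2.2]{RG}, together with generic flatness. For a coherent sheaf on a scheme of finite type over $S_0$ there is a blowup $\tilde S\to S_0$ in a nonzero ideal such that the strict transform of the sheaf is flat over $\tilde S$. The strict transform is the quotient of the underived pullback by the sections supported over the exceptional divisor.
\item {\em Gabber's weak local uniformization} \cite[Exp.~VII, Th\'eor\`eme~1.1, and Exp.~II, Th\'eor\`eme~3.2.1]{ILO}. If $S_0$ is quasiexcellent, there are a proper surjective morphism $\tilde S\to S_0$ with finite generic fiber and an open cover of $\tilde S$, each member of which maps to $S_0$ through a regular scheme of finite type over $S_0$.
\end{itemize}

\begin{lemma}\label{alter}
Assume that $f$ is of finite type, or that $R$ is quasiexcellent of finite dimension. Then there are a proper surjective morphism $\tilde S\to S_0$ with finite generic fiber and a finite cover of $\tilde S$ by affine open subsets $W$ with the following property. For every morphism $V\to W$ with $V$ affine and $X_V$ noetherian, there are a decomposable object $N\in\D^b(X_V)$ and morphisms
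\[
G_V\longrightarrow\CH^0(N)\longleftarrow N
\]
which become isomorphisms after tensoring over $R_0$ with $K_0$.
\end{lemma}
\begin{proof}
For each $W$ we construct a factorization $W\to Y\to S_0$, with $Y$ affine of finite type over $S_0$, and a quotient $Q$ of $G_Y$ by an $R_0$-torsion subsheaf. We let $N$ be the derived pullback of $Q$ to $X_V$. Note that the $\CA_{iY}$ form a semiorthogonal decomposition by Proposition~\ref{ft}.

If $f$ is of finite type, apply flattening to the restriction of $G$ to a smooth affine cover of the classical truncation of $X_{S_0}$. Strict transforms commute with flat pullback, so the strict transform of $G$ is flat over $\tilde S$. Take any finite affine open cover of $\tilde S$, put $Y=W$, and let $Q$ be the strict transform. By Proposition~\ref{tor} over $Y$, the object $N$ is bounded and is decomposable with respect to the $(\CA_{iY})_V$.

In the other case apply Gabber's theorem and refine the cover, so that each $W$ is affine and maps to a regular affine $Y$. Put $Q=G_Y$. Since $Y$ is regular of finite dimension, $V\to Y$ has finite Tor-dimension. The same conclusion about $N$ now follows from Lemma~\ref{aff}(4).

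In both cases $N$ is decomposable by Lemma~\ref{aff}(3). The two morphisms are the natural ones. After tensoring with $K_0$ we have $Q=G_Y$, and derived and underived base changes of $G$ coincide because $K_0$ is a field. So both morphisms become isomorphisms.
\end{proof}

\begin{theorem}\label{affmain}
If $T=\Spec R'$ and $\phi$ is permissible, then $\D^b(X_T)=\langle\CA_{iT}\rangle_{i\in I}$.
\end{theorem}
\begin{proof}
Case (a) of Definition~\ref{perm} is Proposition~\ref{ft}, so assume (b) or (c). We must show that every coherent sheaf $F$ on $X_T$ is decomposable.

By noetherian induction we may assume the theorem for all proper closed subschemes of $T$. By Proposition~\ref{ft} and Lemma~\ref{aff}(3), it then holds for all affine schemes of finite type over such subschemes. Let $V$ be affine of finite type over $T$. A coherent sheaf on $X_V$ killed by a nonzero $a\in R'$ is pushed forward from $X_{V_0}$, where $V_0=\Spec\CO(V)/(a)$. By Lemma~\ref{push} it is decomposable.

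If $ab=0$ for some nonzero $a,b\in R'$, this applies to both $aF$ and $F/aF$, and we are done. So let $R'$ be a domain, with fraction field $K'$. We have shown:
\begin{itemize}
\item[$(*)$] if $V$ is affine of finite type over $T$, then every $E\in\D^b(X_V)$ with $E\otimes_{R'}K'=0$ is decomposable.
\end{itemize}

The ring $R'$ is the union of its finitely generated $R$-subalgebras, and $F$ is a finitely presented sheaf on the classical truncation of $X_T$. Hence $F\cong G_T$ for such a subalgebra $R_0$ and a coherent sheaf $G$ on $X_{S_0}$, where $S_0=\Spec R_0$. Take $\tilde S$ as in Lemma~\ref{alter}. Let $\tilde T$ be the ordinary fiber product of $T$ and $\tilde S$ over $S_0$, with projection $g:\tilde T\to T$.

The preimages $V\subset\tilde T$ of the open sets $W$ are affine. The cones of the two morphisms in Lemma~\ref{alter} satisfy $(*)$, since $K_0\subset K'$. So each $G_V$ is decomposable. By Lemma~\ref{glue} the sheaf $G_{\tilde T}$ is decomposable, and by Lemma~\ref{push} so is $g_*G_{\tilde T}$.

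The generic point of $T$ maps to that of $S_0$. Thus the generic fiber of $g$ is the spectrum of a $K'$-algebra of finite dimension $d\ge1$. Choose $d$ global functions on $\tilde T$ which form a basis of this algebra. Multiplying the natural map $F\to g_*G_{\tilde T}$ by them gives a morphism
\[
F^{\oplus d}\to g_*G_{\tilde T},
\]
which is an isomorphism after tensoring with $K'$. Its cone is decomposable by $(*)$. Hence $F^{\oplus d}$ is decomposable, and so is its direct summand $F$.
\end{proof}

By Lemmas~\ref{aff}(3) and~\ref{max}, the theorem implies that
\begin{equation}\label{afftrans}
(\CA_{iT})_{T'}=\CA_{iT'}
\end{equation}
for morphisms of affine schemes $T'\to T\to S$ which are permissible for $X_T\to T$ and $X\to S$ respectively.

\section{Change of an arbitrary base}

Now let $S$ be a stack with affine stabilizers. Let $\D^b(X)=\langle\CA_i\rangle_{i\in I}$ be $S$-linear and let $\phi:T\to S$ be permissible. Call a chart $V$ of $T$ {\sf small} if $V\to S$ lifts to a chart $U$ of $S$. A surjective small chart exists: take a surjective chart of $T\times_SU$, with $U$ surjective. Given a lift $V\to U$, Proposition~\ref{chart} and Theorem~\ref{affmain} give a semiorthogonal decomposition of $\D^b(X_V)$ with components
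\[
\CA_i(V)=(\CA_i|_U)_V.
\]

\begin{lemma}\label{indep}
The category $\CA_i(V)$ depends neither on $U$ nor on the lift. The families $(\CA_i(V))$ are local.
\end{lemma}
\begin{proof}
Consider lifts to $U_1$ and $U_2$, and put $W=U_1\times_SU_2$. Choose a surjective chart $U_3$ of $W$ and a surjective chart $V'$ of $V\times_WU_3$. For $k=1,2$ we have $(\CA_i|_{U_k})_{U_3}=\CA_i|_{U_3}$, by Lemma~\ref{aff}(4), Proposition~\ref{chart} and Lemma~\ref{max}. So~\eqref{afftrans} gives
\[
(\CA_i|_{U_1})_{V'}=(\CA_i|_{U_3})_{V'}=(\CA_i|_{U_2})_{V'}.
\]
The morphism $V'\to V$ is smooth and surjective. Hence $(\CA_i|_{U_1})_V=(\CA_i|_{U_2})_V$ by Lemma~\ref{aff}(2). Locality follows from the same lemma.
\end{proof}

We can now define
\begin{equation}\label{defmain}
\CA_{iT}=\{F\in\D^b(X_T)\mid F|_V\in\CA_i(V)\text{ for all small charts $V$ of $T$}\}.
\end{equation}
This category is determined by $\CA_i$ alone. For affine $S$ it is the one of Section~4.

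\begin{theorem}\label{main}
Let $f:X\to S$ and $\phi:T\to S$ be morphisms of noetherian algebraic stacks, where $X$ may be derived and $S$ has affine stabilizers. Assume that $f$ or $\phi$ is of finite type, or more generally that $\phi$ is permissible for $f$. Let $\D^b(X)=\langle\CA_i\rangle_{i\in I}$ be any $S$-linear semiorthogonal decomposition. Then the categories~\eqref{defmain} form a $T$-linear semiorthogonal decomposition
\[
\D^b(X_T)=\langle\CA_{iT}\rangle_{i\in I}.
\]
It has the following properties.
\begin{enumerate}
\item If $\phi$ has finite Tor-dimension, then $\phi^*\CA_i\subset\CA_{iT}$.
\item If $\phi$ is representable, then $(\phi_*F)|_U\in(\CA_i|_U)^+$ for all $F\in\CA_{iT}$ and all charts $U$ of $S$. If $\phi$ is also proper, then $\phi_*\CA_{iT}\subset\CA_i$.
\item If $f$ is of finite type and $G\in\D^b(X)$ has finite Tor-dimension over $S$, then so has each $\alpha_i(G)$, and $\alpha_{iT}(\phi^*G)\cong\phi^*\alpha_i(G)$.
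\end{enumerate}
\end{theorem}
\begin{proof}
Over a small chart every object is decomposable. So Lemmas~\ref{indep} and~\ref{glue} show that the $\CA_{iT}$ form a $T$-linear semiorthogonal decomposition.

Choose a surjective chart $U$ of $S$ and a surjective chart $V$ of $T_U=T\times_SU$. By Lemma~\ref{glue}, membership in $\CA_{iT}$ can be tested over $V$. Thus (1) follows from Lemma~\ref{aff}(4) and (3) from Proposition~\ref{tor}, both applied to $V\to U$.

For (2), let $U$ be any chart of $S$. Then $T_U$ is an algebraic space, and its charts are small charts of $T$. So the restriction of $F$ to $X_{T_U}$ lies in $(\CA_i|_U)_{T_U}$. Lemma~\ref{push} and flat base change give the first claim. If $\phi$ is proper, then $(\phi_*F)|_U$ lies in $(\CA_i|_U)^+\cap\D^b(X_U)=\CA_i|_U$. Hence $\phi_*F\in\CA_i$ by Proposition~\ref{chart}.
\end{proof}

\section{Correctness and sharpness}

\subsection{Transitivity and comparison}

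\begin{proposition}
In the situation of Theorem~\ref{main}, suppose that $T$ also has affine stabilizers. Let $T'\to T$ be permissible for $X_T\to T$, and let $T'\to S$ be permissible for $f$. Then $(\CA_{iT})_{T'}=\CA_{iT'}$.
\end{proposition}
\begin{proof}
Choose surjective charts $V'\to V\to U$ lying over $T'\to T\to S$. We have $\CA_{iT}|_V\subset\CA_i(V)$, and these are equal by Proposition~\ref{chart} and Lemma~\ref{max}. Now apply~\eqref{afftrans} and Lemma~\ref{glue}.
\end{proof}

\begin{proposition}
Under the hypotheses of \cite[Theorem~5.6]{Ku}, the categories $\CA_{iT}$ coincide with those constructed there.
\end{proposition}
\begin{proof}
Since the base change is faithful, $X_T$ is the ordinary fiber product. Let $\hat\CA_i\subset\D_{qc}(X)$ be the localizing subcategory generated by $\CA_i$. By \cite[Propositions~4.2 and~5.3]{Ku}, Kuznetsov's component consists of those $F\in\D^b(X_T)$ for which $\phi_*(F\otimes f^*P)\in\hat\CA_i$ for all $P\in\D^\perf(T)$. By $T$-linearity and Lemma~\ref{max}, it suffices to show that $\phi_*F\in\hat\CA_i$ for $F\in\CA_{iT}$.

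Using a finite \v Cech resolution, we may replace $T$ by an affine open subset which maps to an affine open subset $u:U\to S$. Then $\phi_*F=u_*H$ with $H\in(\CA_i|_U)^+$. In particular, $H$ lies in the localizing subcategory of $\D_{qc}(X_U)$ generated by $u^*\CA_i$. The functor $u_*$ commutes with direct sums, and for $A\in\CA_i$ we have $u_*u^*A\cong A\otimes f^*u_*\CO_U\in\hat\CA_i$ by \cite[Lemma~4.5]{Ku}. Hence $u_*H\in\hat\CA_i$.
\end{proof}

\subsection{A decomposition of infinite amplitude}

The following is the simplest case of a construction of Orlov \cite{Or}. Theorem~\ref{main} applies to it, while the passage through perfect complexes loses one of the components.

\begin{example}\label{exorlov}
Let $\kk$ be a field, $\Lambda=\kk[\epsilon]/(\epsilon^2)$ with $\deg\epsilon=1$, and $X=[\Spec\Lambda/\mathbb G_m]$. Sheaves on $X$ are graded $\Lambda$-modules. Let $\kk_n$ and $P_n$ be the simple module and the free module generated in degree $n$. There are exact sequences
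\[
0\to\kk_{n+1}\to P_n\to\kk_n\to0.
\]
We have $\RHom(P_n,M)=M_n$, $\RHom(M,P_n)=(M_{n+1})^\vee$ and $\RHom(\kk_0,\kk_0)=\kk$. It follows that $\D^b(X)=\langle\CA_1,\CA_2,\CA_3\rangle$, where the components are generated by $\{P_n\}_{n\ge0}$, by $\kk_0$, and by $\{P_n\}_{n<0}$.

The functor $\alpha_2$ kills every $P_n$, and hence every perfect complex. On the other hand $\alpha_2(\kk_n)\cong\kk_0[-n]$ for all $n\in\mathbb Z$, so its amplitude is infinite in both directions. Moreover, $\kk_0\in\CA_2$ has a resolution by $P_0,P_1,\dots\in\CA_1$. So the decomposition does not extend to one of $\D_{qc}(X)$ with components closed under direct sums.
\end{example}

\subsection{The fiber product}

\begin{example}\label{exblowup}
Let $f:X\to S=\mathbb A^2$ be the blowup of the origin $T$. The ordinary fiber product is the exceptional curve $e:E\to X$. Consider the blowup decomposition, with $\CA_1=\ker f_*$ and $\CA_2=f^*\D^b(S)$. There is no decomposition $\D^b(E)=\langle\CB_1,\CB_2\rangle$ with $e_*\CB_i\subset\CA_i$.

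Indeed, let $F\in\CB_2$ be a sheaf. Then $e^*e_*F$ is pulled back from the point $T$. So its cohomology sheaves $F$ and $F(1)$ are both trivial bundles, which forces $F=0$. Every complex on $E$ is the sum of its shifted cohomology sheaves, hence $\CB_2=0$. But $e_*\CO_E\notin\CA_1$.
\end{example}

\subsection{The stabilizers of the base}

\begin{proposition}\label{sharp}
Let $S$ be a stack of finite type over an algebraically closed field $\kk$ of characteristic zero, and suppose that some $\kk$-point has a nonaffine stabilizer $\BG$. Then there are a morphism $f:X=B(\mathbb Z/2)\to S$ and an $S$-linear decomposition $\D^b(X)=\langle\CA_1,\CA_2\rangle$ with the following property. For no surjective chart $u:U\to S$ is there a decomposition $\D^b(X_U)=\langle\CB_1,\CB_2\rangle$ with $u^*\CA_i\subset\CB_i$.
\end{proposition}
\begin{proof}
Let $\BG_{\mathrm{ant}}$ be the kernel of the affinization homomorphism of $\BG$. It is connected, central in $\BG^0$, and has only constant functions; see \cite{Br}. It is not affine, because $\BG$ is not. By Chevalley's theorem it is an extension of a nonzero abelian variety by a connected commutative affine group. The latter is divisible, so $\BG_{\mathrm{ant}}$ contains a subgroup $\BH$ of order two.

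Let $f$ be the composition $X=B\BH\to B\BG\to S$. Let $\CA_1$ and $\CA_2$ be generated by the trivial character and by the sign character $\chi$. The fiber of the pushforward of $\chi$ to $B\BG$ is the $\chi$-isotypic part of $\RG(\BG,\CO)$. It is zero, because $\BG_{\mathrm{ant}}$ acts trivially on all rational representations. So the decomposition is $S$-linear.

Suppose that $\CB_1$ and $\CB_2$ exist. The morphism $B\BG\to S$ is a locally closed embedding, so $U_0=B\BG\times_SU$ is a nonempty smooth quasiaffine scheme. The decomposition of $\D^b(X_U)$ is $U_0$-linear, since $\CO$ generates $\D^\perf(U_0)$. The fiber of $X_U\to U_0$ over a closed point is $Y=\BG/\BH$. Theorem~\ref{main}(1), applied to this point, gives a decomposition $\D^b(Y)=\langle\CB'_1,\CB'_2\rangle$ in which both components contain a line bundle. Let $\beta_i$ be its projection functors. Every connected component of $Y$ is isomorphic to the group $\BG^0/\BH$, so $Y$ is smooth and separated, with trivial canonical bundle.

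By \cite[Theorem~3.0.2]{BNP}, every exact $\kk$-linear functor $\D^\perf(Y)\to\D^\perf(\kk)$ has the form $\RG(Y,K\otimes-)$ for some $K\in\D^b(Y)$ with proper support. Fix a closed point $y\in Y$. Then
\[
\RHom(\CO_y,\beta_i(-))\cong\RHom(E_i,-)
\]
for perfect complexes $E_i$ with proper support, and there is a triangle $E_1\to\CO_y\to E_2$. We have $\RHom(E_1,\CB_2')=0$ and $\RHom(E_2,\CB'_1)=0$. So $E_2\in\CB'_2$ and $\RHom(E_1,E_2)=0$. Serre duality gives $\RHom(E_2,E_1)=0$, and the triangle splits. Thus $\CO_y$ is isomorphic to $E_1$ or to $E_2$. In either case $\RHom(\CO_y,L)=0$ for some line bundle $L$, which is absurd.
\end{proof}

\section{Applications}

We extend \cite[Theorems~7.1 and~7.3]{Ku} by dropping the assumptions of strongness, finite amplitude and faithfulness. As there, the kernels are the components of the diagonal.

\begin{theorem}
Let $f:X\to S$ be a representable separated morphism of finite type between ordinary noetherian stacks, where $S$ has affine stabilizers. Let $\D^b(X)=\langle\CA_i\rangle_{i\in I}$ be an $S$-linear semiorthogonal decomposition, and let $p,q:X\times_SX\to X$ be the projections of the derived fiber product. Then there are objects $K_i\in\D^b(X\times_SX)$, of finite Tor-dimension with respect to $p$, such that
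\[
\alpha_i(F)\cong q_*(K_i\otimes p^*F)
\]
functorially in $F\in\D^b(X)$. In particular, each $\alpha_i$ has finite cohomological amplitude. Moreover, only finitely many $\CA_i$ are nonzero.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{main} with $T=X$, where $p$ is the projection to $T$ and $q$ the projection to $X$. The diagonal $\Delta$ is a closed embedding and a section of $p$. So $\Delta_*\CO_X$ lies in $\D^b(X_T)$ and is flat over $T$. Put $K_i=\alpha_{iT}(\Delta_*\CO_X)$. Only finitely many of these objects are nonzero. By Proposition~\ref{tor}, applied over the small charts of $T$, they have finite Tor-dimension over $T$, and $K_i\otimes p^*F\in\CA_{iT}$ for all $F\in\D^b(T)$.

The filtration of $\Delta_*\CO_X$ induces a functorial filtration of $F\cong q_*(\Delta_*\CO_X\otimes p^*F)$, with factors $\Phi_i(F)=q_*(K_i\otimes p^*F)$. Let $U$ be a surjective chart of $S$. By Theorem~\ref{main}(2) we have $\Phi_i(F)|_U\in(\CA_i|_U)^+$. These categories are semiorthogonal by Lemma~\ref{plus}(2), so uniqueness of the filtration gives $\Phi_i(F)|_U\cong\alpha_i(F)|_U$. Hence $\Phi_i(F)$ is bounded and coherent, and it lies in $\CA_i$ by Proposition~\ref{chart}. Therefore $\Phi_i\cong\alpha_i$.

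Finally, both $K_i\otimes p^*(-)$ and the representable pushforward $q_*$ have finite amplitude, and $\CA_i=0$ whenever $K_i=0$.
\end{proof}

\begin{remark}
Decompositions which are not strong already occur on curves. Let $X$ be the union of three concurrent noncoplanar lines in $\mathbb P^3$, with dualizing complex $\omega$. We have $\RG(X,\CO)=\kk$ and $\RHom(F,\omega)\cong\RG(X,F)^\vee$. So $\omega$ is exceptional and $\D^b(X)=\langle\omega,{}^\perp\omega\rangle$. The first component is not right admissible, because $\RHom(\omega,\CO_x)$ is unbounded at the non-Gorenstein point $x$. Its projection functor nevertheless has the kernel $\CO\boxtimes\omega$. Thus, contrary to \cite[Remark~7.2]{Ku}, strongness is not necessary for the existence of kernels: the right adjoint of a kernel functor need not preserve boundedness.
\end{remark}

\end{document}
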